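# Hyperelliptic Generalization of $A_1$ Spherical DAHA in Every Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every genus $g$ we write down $2g+1$ difference operators in $g(g+1)/2$ variables, with two parameters $q,t$. They generate the $A_1$ spherical DAHA for $g=1$ and the Arthamonov–Shakirov algebra for $g=2$. We prove that the hyperelliptic mapping class group of the closed genus $g$ surface acts on their algebra by outer automorphisms, and that this algebra is a flat two-parameter deformation of the coordinate ring of a moduli space of flat $\mathrm{Pin}(g+1)$ connections. At $t=q$ it maps onto the part of the Kauffman bracket skein algebra fixed by the hyperelliptic involution, isomorphically for $g\le 3$. In particular, this part of the genus three skein algebra has a Macdonald deformation.

## 1. Introduction

Cherednik's double affine Hecke algebra [Ch] is tied to the topology of the torus through an action of the mapping class group $SL(2,\mathbb Z)$. In type $A_1$ its spherical subalgebra is generated by

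$$
x+x^{-1}\qquad\text{and}\qquad \frac{t^{1/2}x-t^{-1/2}x^{-1}}{x-x^{-1}}\,\delta+\frac{t^{-1/2}x-t^{1/2}x^{-1}}{x-x^{-1}}\,\delta^{-1},\tag{1}
$$

where $\delta f(x)=f(q^{1/2}x)$. These operators correspond to two cycles meeting once. At $t=q$ they generate the skein algebra of the torus.

Arthamonov and Shakirov [AS] found six operators in three variables which play this role for the closed surface of genus two. Cooke and Samuelson [CS] identified the specialization $t=q$ with the skein algebra. Arthamonov [Ar] proved flatness and computed the classical limit, and Sarafannikov [Sa] gave a shorter presentation. These results rest on computations specific to genus two. The construction of [AS] was intended as the first case of one valid in all genera. To our knowledge no higher case has been found; see [Gu] for recent work motivated by the question.

In this paper we give a construction in every genus. Present the closed surface $\Sigma_g$ as a double cover of the sphere, with $2g+2$ branch points on a line and deck involution $\iota$. The segments between consecutive branch points lift to a chain of curves $\gamma_1,\dots,\gamma_{2g+1}$. Their Dehn twists generate the hyperelliptic mapping class group $\mathcal H_g$, which is the whole mapping class group for $g\le2$. We attach an explicit difference operator to each $\gamma_r$ and prove the following about the algebra $\mathcal A_g$ they generate.

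1. $\mathcal A_1$ is the spherical DAHA and $\mathcal A_2$ is the algebra of [AS] (Proposition 5).
2. $\mathcal H_g$ acts on $\mathcal A_g$, and every element other than $1,\iota$ acts by an outer automorphism (Theorem 7, Corollary 17).
3. $\mathcal A_g$ is flat in both parameters near $q=1$, $t\neq-1$. Its classical limit is an explicit variety of dimension $g(g+1)$, which at $t=1$ is a moduli space of flat $\mathrm{Pin}(g+1)$ connections (Theorem 12, Proposition 13).
4. At $t=q$ the algebra maps onto the $\iota$-invariant skein algebra of $\Sigma_g$, isomorphically for $g\le3$ (Theorem 16).

The problem posed in [AS] asks for the full mapping class group and the full skein algebra. We do not obtain these for $g\ge3$. Our results concern the surface together with its involution, which is no restriction in the previously known cases.

The algebra $\mathcal A_g$ is a quotient of the nonstandard quantum group $U'_v(\mathfrak{so}_{2g+2})$ of Gavrilik and Klimyk [GK]. Its connection with genus $g$ surfaces goes back to Nelson and Regge [NR] and Chekhov and Fock [CF]. Its braid symmetries are known [MR], as are realizations of its Gelfand–Tsetlin formulas by difference operators [Di]. On the classical side we use ideas of Bondal [Bo] on Stokes matrices, and their relation to $SL_2$ local systems through $O(4)$ [FW, ChS]. What is new is the choice of quotient and the four statements above. The relations of the *closed* surface hold for one reason: the modules with highest weight $(\kappa,\dots,\kappa)$ stay irreducible over $\mathfrak{so}_{2g+1}$. The parameter $t$ interpolates $\kappa$.

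## 2. Algebra of knot operators

Write $a=q^{1/4}$, $v=q^{1/2}$, $\theta=t^{1/2}$ and $\mathbf k=\mathbb C(a,\theta)$. Put

$$
\langle y\rangle=y-y^{-1},\qquad \{y\}=y+y^{-1},\qquad [j]=\frac{\langle v^j\rangle}{\langle v\rangle},\qquad [A,B]_q=\frac{aAB-a^{-1}BA}{\langle v\rangle}.
$$

Fix $g\ge1$, and let $n=g+1$, $m=2n$, $z=\theta a^{1-n}$. The variables are arranged in rows $r=0,\dots,m$. Row $r$ consists of $x_{r,1},\dots,x_{r,d_r}$, where $d_r=\lfloor \min(r,m-r)/2\rfloor$. There are $d=g(g+1)/2$ variables in all. The shift $\delta_{r,j}$ multiplies $x_{r,j}$ by $v$.

**Definition 1.** Let $1\le r\le m-1$, and let $\epsilon\in\{0,1\}$ be the parity of $r$. Let $L_r$ be row $r-1$, with $z$ adjoined if $r=n$, and let $M_r$ be row $r+1$. For $x=x_{r,j}$ put

$$
w(x)=\langle x^{1+\epsilon}\rangle\prod_{i\ne j}\langle xx_{r,i}\rangle\langle x/x_{r,i}\rangle,
$$

$$
\Phi^+_{r,j}=\frac{\prod_{y\in L_r}\langle axy\rangle\prod_{y\in M_r}\langle axy\rangle\langle ax/y\rangle}{w(x)\,\{ax\}^\epsilon},\qquad
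\Phi^-_{r,j}=\frac{\prod_{y\in L_r}\langle x/(ay)\rangle}{w(x)\,\{x/a\}^\epsilon}.
$$

The *algebra of genus $g$ knot operators* $\mathcal A_g$ is generated over $\mathbf k$ by

$$
\hat O_r=\sum_{j=1}^{d_r}\big(\Phi^+_{r,j}\,\delta_{r,j}+\Phi^-_{r,j}\,\delta_{r,j}^{-1}\big)+\epsilon\,\frac{\prod_{y\in L_r\cup M_r}\{y\}}{\prod_j\{ax_{r,j}\}\{x_{r,j}/a\}}.\tag{2}
$$

For $g=1$, the operators $\hat O_1=\hat O_3$ and $\hat O_2$ are exactly those in (1).

Let $U$ be the algebra with generators $O_1,\dots,O_{m-1}$ and relations

$$
O_rO_s=O_sO_r\quad(|r-s|>1),\qquad [O_r,[O_s,O_r]_q]_q=O_s\quad(|r-s|=1).\tag{3}
$$

This is $U'_v(\mathfrak{so}_m)$, with $O_r=\langle v\rangle I_{r+1,r}$ in the notation of [GI, IK]. Let $U_r$ be the subalgebra generated by $O_1,\dots,O_{r-1}$. We use three known facts.

**(U1)** [GI, §2] Define $O_{i,i+1}=\widetilde O_{i,i+1}=O_i$, and recursively $O_{ij}=[O_i,O_{i+1,j}]_q$ and $\widetilde O_{ij}=-[\widetilde O_{i+1,j},O_i]_q$. Ordered monomials in the $O_{ij}$ form a basis of $U$. For $i<j<k<l$,

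$$
\begin{gathered}
[O_{ij},O_{jk}]_q=O_{ik},\qquad [O_{jk},O_{ik}]_q=O_{ij},\qquad [O_{ik},O_{ij}]_q=O_{jk},\\
[O_{ij},O_{kl}]=[O_{il},O_{jk}]=0,\qquad [O_{jl},O_{ik}]=\langle v\rangle(O_{ij}O_{kl}-O_{jk}O_{il}),
\end{gathered}\tag{4}
$$

where the first line applies to any three indices $i<j<k$.

**(U2)** [GK; IK, §3] Let $a>1$ be real. Each dominant weight of $\mathfrak{so}_m$ gives an irreducible $U$-module with a basis of Gelfand–Tsetlin patterns $\xi=(\xi_{r,j})$, $2\le r\le m$, $1\le j\le\lfloor r/2\rfloor$. Row $m$ is the given weight, and the rows interlace as for $\mathfrak{so}_m$. The $O_r$ act by anti-Hermitian matrices, recalled in Appendix A. Patterns with fixed rows $r,\dots,m$ span an irreducible $U_r$-module.

We call $\mathrm i\,v^{\xi_{r,j}+r/2-j}$ the *value* of the entry $\xi_{r,j}$.

**(U3)** [GI, Theorems 1 and 2] The element

$$
C_r=\sum_{i<j\le r}v^{i+j-r-1}O_{ij}\widetilde O_{ij}
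$$

is central in $U_r$. For even $r$ it acts on a pattern by $[r-1]+1+\sum\{y^2\}$, summed over the values $y$ of row $r$. There is also a central element $P\in U$, given by the Pfaffian expansion in the $O_{ij}$ with each term weighted by a power of $v$. It acts by $\prod\{y\}$, taken over the values of row $m$.

For $\kappa\in\frac12+\mathbb Z_{\ge0}$, let $V_\kappa$ be the module with highest weight $(\kappa,\dots,\kappa)$. On it we always specialize

$$
\theta=-\mathrm i\,v^{-\kappa}.
$$

For $r>n$, interlacing forces the first $r-n$ entries of row $r$ to equal $\kappa$. The values of these *frozen* entries form the string

$$
z^{-1}v^s,\qquad s=\tfrac{\ell-1}2,\tfrac{\ell-3}2,\dots,-\tfrac{\ell-1}2,\qquad \ell=r-n.\tag{5}
$$

The other $d_r$ entries of row $r$ are free, and we identify their values with the $x_{r,j}$. Patterns are thus the points of a shifted lattice in the $\kappa$-fold dilate of a fixed $d$-dimensional polytope. The *depth* of a pattern is its distance to the boundary. We regard vectors of $V_\kappa$ as functions on patterns.

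**Proposition 2.** *After a rescaling of the basis, $(O_rf)(\xi)=(\hat O_rf)(\xi)$ for all $f\in V_\kappa$ and all $\xi$ of depth at least $2$.*

*Proof.* See Appendix A. ∎

**Lemma 3.** *Let $u$ be a noncommutative polynomial in the $O_r$ with coefficients in $\mathbb C[a^{\pm1},\theta^{\pm1},\langle v\rangle^{-1}]$, and let $\hat u$ be the same polynomial in the $\hat O_r$. Then $\hat u=0$ if and only if, for every real $a>1$, the rank of $u$ on $V_\kappa$ is $O(\kappa^{d-1})$ as $\kappa\to\infty$.*

*Proof.* The rows of the matrix of $u$ at patterns of depth at least $\deg u+2$ are given by $\hat u$. There are $O(\kappa^{d-1})$ other patterns. This proves one direction.

Suppose $\hat u\ne0$, and let $\delta^\nu$ be its lexicographically largest shift. Fix $a>1$ at which the coefficient of $\delta^\nu$ is nonzero. For large $\kappa$ its numerator is a nonzero Laurent polynomial in $x$ of bounded degree, so it vanishes at only $O(\kappa^{d-1})$ patterns. At every other deep pattern $\xi$, the last nonzero entry of the row is in position $\xi+\nu$. These rows are independent, so the rank is at least a positive multiple of $\kappa^d$. ∎

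**Corollary 4.** *There is a surjective homomorphism $\rho:U\to\mathcal A_g$ with $\rho(O_r)=\hat O_r$. It satisfies*

$$
\begin{gathered}
\rho(C_m)=\chi:=[n]\{z^2\}+[m-1]+1,\qquad \rho(P)=p:=\prod_{j=0}^{n-1}\{\theta v^{-j}\},\\
\rho(C_{m-2})=[n-2]\{z^2\}+\hat O_{m-1}^2+[m-3]-1.
\end{gathered}\tag{6}
$$

*Proof.* Apply Lemma 3 to (3) and to the identities given by (U3). The sum of $\{y^2\}$ over the string (5) is $[\ell]\{z^2\}$, and $\hat O_{m-1}=\{x_{m-2,1}\}$. ∎

**Proposition 5.** *$\mathcal A_2$ is isomorphic to the algebra of [AS], with the same $q$ and $t$.*

*Proof.* That algebra is generated by the multiplication operators $B_{ij}=\{x_{ij}\}$, by

$$
A_1=\sum_{\alpha,\beta=\pm1}\alpha\beta\,\frac{(1-\theta x_{23}x_{12}^\alpha x_{13}^\beta)(1-\theta x_{23}^{-1}x_{12}^\alpha x_{13}^\beta)}{\theta x_{12}^\alpha x_{13}^\beta\langle x_{12}\rangle\langle x_{13}\rangle}\,\delta_{12}^\alpha\delta_{13}^\beta,
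$$

and by the operators $A_2,A_3$ obtained by permuting indices. By [AS, §§3–4], the chain $B_{12},A_2,B_{23},A_3,B_{13}$ satisfies (3) and generates the algebra.

Put $\theta=-\mathrm i v^{-\kappa}$ and consider the points $(x_{12},x_{13},x_{23})=\theta(v^{j_1},v^{j_2},v^{j_3})$. Here the $j_i$ are nonnegative integers satisfying the triangle inequalities, with even sum at most $4\kappa$. No denominator vanishes on this set. The shifts $(\alpha,\beta)=(+,+),(+,-),(-,+),(-,-)$ leave it exactly when

$$
j_1+j_2+j_3=4\kappa,\qquad j_1=j_2+j_3,\qquad j_2=j_1+j_3,\qquad j_3=j_1+j_2,
$$

respectively, and in each case the numerator vanishes. So functions on this set form a $U$-module $V'_\kappa$.

The joint eigenvalues of $O_1,O_3,O_5$ on $V'_\kappa$ are $(\{\mathrm iv^{\mu_i}\})_i$, where $\mu$ runs over the triples $(\kappa-j_1,\kappa-j_2,\kappa-j_3)$. These triples are the weights of the $\mathfrak{so}_6$-module $(\kappa,\kappa,\kappa)$, a symmetric power of a half-spin module.

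By [IK], a finite-dimensional $U$-module on which $O_1$ has imaginary spectrum is a direct sum of the modules in (U2). Those modules have the classical weight multiplicities [We]. Hence $V'_\kappa\cong V_\kappa$. The proof of Lemma 3 applies verbatim to $V'_\kappa$ and the operators of [AS]. The two representations of $U$ therefore have the same kernel. ∎

## 3. Mapping Class Group Action

The braid group $B_m$ acts on $U$ by the automorphisms

$$
\sigma_r(O_s)=[O_s,O_r]_q\quad(|r-s|=1),\qquad \sigma_r(O_s)=O_s\quad\text{otherwise}.\tag{7}
$$

Up to signs of generators these are the automorphisms of [MR], and they are the Dehn twist formulas of [AS]. By (3),

$$
\sigma_r\sigma_s(O_r)=O_s\qquad(|r-s|=1).\tag{8}
$$

With our signs, the braid relations follow on generators from (8) and two identities. The expression $[[A,B]_q,C]_q$ equals $[A,[B,C]_q]_q$ if $A$ and $C$ commute, and equals $[[A,C]_q,B]_q$ if $B$ and $C$ commute.

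Put $J_l=\sigma_{l-1}\cdots\sigma_1\sigma_1\cdots\sigma_{l-1}$. Let $N\subset B_m$ be the normal subgroup generated by $J_m$ and the full twist $\Delta^2=J_2J_3\cdots J_m$. Then $B_m/N$ is the mapping class group of the sphere with $m$ marked points. For $g\ge2$ it equals $\mathcal H_g/\langle\iota\rangle$ by [BH]. For $g=1$ one must also impose $\sigma_1=\sigma_3$.

**Lemma 6.** *There are invertible operators $T_r$ on $V_\kappa$ with $\sigma_r(u)=T_r^{-1}uT_r$ on $V_\kappa$ for all $u\in U$.*

*Proof.* The operator $O_r$ is anti-Hermitian, so its eigenvalues are $\{x\}$ with $x=\mathrm iv^\mu$ for unique real $\mu$. By (3), $O_{r\pm1}$ can connect eigenvalues $y,y'$ only if

$$
y^2-\{v\}yy'+y'^2+\langle v\rangle^2=0.
$$

That is, it changes $\mu$ by $\pm1$. Passing from $O_{r\pm1}$ to $[O_{r\pm1},O_r]_q$ multiplies the block $\mu\to\mu+1$ by

$$
\frac{a\{x\}-a^{-1}\{vx\}}{\langle v\rangle}=\frac1{ax},
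$$

and multiplies the reverse block by $ax$. So let $T_r$ act on the $\mu$-eigenspace by $e^{\pi\mathrm i\mu/2}v^{\mu^2/2}$. It commutes with the remaining generators. ∎

**Theorem 7.** *For every $g\ge1$, formulas (7) define an action of $\mathcal H_g$ on $\mathcal A_g$, in which $\sigma_r$ is the Dehn twist along $\gamma_r$ and $\iota$ acts trivially.*

*Proof.* By Lemma 6, $u$ and $\sigma_r^{\pm1}(u)$ have the same rank on $V_\kappa$. By Lemma 3, $B_m$ preserves $\ker\rho$, so it acts on $\mathcal A_g$.

By (8), for $r\le l-2$ the braid $\sigma_1\cdots\sigma_{l-1}$ sends $O_r$ to $O_{r+1}$, and $\sigma_{l-1}\cdots\sigma_1$ sends it back. Thus $J_l$ fixes $O_1,\dots,O_{l-2}$. Since $J_2=\sigma_1^2$ also fixes $O_1$, so does $\Delta^2$. This braid is central and all $O_r$ lie in one orbit, so it acts trivially on $U$.

The braid $J_m$ fixes $U_{m-1}$ pointwise. Row $m-1$ of a pattern in $V_\kappa$ is entirely frozen, so $V_\kappa$ is irreducible over $U_{m-1}$. By Schur's lemma, the product of the $T_r$ that implements $J_m$ is a scalar. Hence $J_m(u)-u$ vanishes on every $V_\kappa$, and so lies in $\ker\rho$. Therefore $N$ acts trivially on $\mathcal A_g$.

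For $g=1$ we also have $\sigma_1=\sigma_3$, because $\hat O_1=\hat O_3$. ∎

**Corollary 8.** *Every element of $\mathcal H_g$ determines a family of $d$ algebraically independent commuting difference operators in $d$ variables, contained in $\mathcal A_g$.*

*Proof.* By [GI, Theorem 2] and Proposition 2, the Casimir elements of $U_2,\dots,U_{m-2}$ become multiplication operators. They generate all polynomials in the $\{x_{r,j}^2\}$ that are symmetric within each row. Apply the mapping class to this polynomial algebra. ∎

**Remark 9.** The $T_r$ define projective representations of $\mathcal H_g$ on $V_\kappa$, at $q^Kt^2=1$ with $K=2\kappa$. For $g=2$ this is the specialization of refined Chern–Simons theory [AS2]. Related braid group representations appear in [RW].

## 4. Classical limit

Fix $\theta_0\in\mathbb C^\times$ with $t_0=\theta_0^2\ne-1$. Let $\Lambda_0$ be the local ring of the $(a,\theta)$-plane at $(1,\theta_0)$. In this section $(\Lambda,\mathfrak m)$ is either $\Lambda_0$, or a discrete valuation ring with residue field $\mathbb C$ and a local homomorphism $\Lambda_0\to\Lambda$ under which $a\ne1$.

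Let $U_\Lambda$ be the $\Lambda$-span of the ordered monomials. By (4) it is an algebra, commutative modulo $a-1$. It is therefore closed under $[\ ,\ ]_q$ and under the bracket

$$
\{A,B\}=\frac{AB-BA}{a-a^{-1}}.
$$

It is the smallest subalgebra containing the $O_r$ and closed under $[\ ,\ ]_q$. In particular it is stable under $B_m$.

Let $\mathcal F_\Lambda$ be the algebra of difference operators whose coefficients are ratios of polynomials over $\Lambda$ with denominator nonzero modulo $\mathfrak m$. It is torsion-free, $\mathfrak m$-adically separated, and commutative modulo $a-1$. Hence $\rho$ defines a map $U_\Lambda\to\mathcal F_\Lambda$. We call its image $\mathcal A_\Lambda$. Note that $\mathcal A_{\Lambda_0}\otimes\mathbf k=\mathcal A_g$.

The quotient $U_\Lambda/\mathfrak m$ is the Poisson algebra $\mathbb C[S]$ of functions of a unipotent upper triangular matrix $S$, with $O_{ij}\mapsto S_{ij}$. We view $S$ as a bilinear form in a basis $e_1,\dots,e_m$. Any basis in which a form has such a matrix is called *semiorthonormal*. Put

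$$
c=-S^{-1}S^T,\qquad G=S+S^T=S(1-c),\qquad \Omega=S-S^T=S(1+c).
$$

The operator $c$ is characterized by $S(x,cy)=-S(y,x)$, so it does not depend on the basis. It is the Coxeter element $s_1\cdots s_m$, where $s_j(x)=x-G(e_j,x)e_j$.

Write $o=S_{r,r+1}$. Relations (4) give

$$
\{O_r,S\}=\Xi_r^TS+S\,\Xi_r,\qquad \Xi_re_r=oe_r-2e_{r+1},\qquad \Xi_re_{r+1}=2e_r-oe_{r+1},\tag{9}
$$

where $\Xi_r$ kills the other basis vectors. The automorphism $\sigma_r$ reduces to the standard change of semiorthonormal basis [Bo, MR]

$$
(e_r,e_{r+1})\mapsto(e_{r+1},-s_{r+1}e_r).\tag{10}
$$

The operation $[A,B]_q$ reduces to $\frac12(AB+\{A,B\})$. By (9), $\{O_i,(S^{-1})_{i+1,j}\}=2(S^{-1})_{ij}+S_{i,i+1}(S^{-1})_{i+1,j}$ for $j>i+1$. Induction then shows that $\widetilde O_{ij}$ reduces to $-(S^{-1})_{ij}$. Thus

$$
C_m\mapsto m+\operatorname{tr}c,\qquad P\mapsto\operatorname{Pf}\Omega.\tag{11}
$$

**Lemma 10.** *The scheme $Y$ defined by $c+c^{-1}=\{t_0\}\cdot 1$ is reduced. It is the disjoint union of two irreducible varieties $X^\pm$ of dimension $g(g+1)$, on which $\operatorname{Pf}\Omega=\pm\{\theta_0\}^n$. They are smooth if $t_0\ne1$. If $t_0=1$, then $G$ has rank $n$ on a dense open subset.*

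*Proof.* See Appendix B. ∎

We write $X_{\theta_0}=X^+$. The next lemma shows that the relations of the closed surface force the equations of $Y$.

**Lemma 11.** *Let $K\subset U_\Lambda$ be a two-sided ideal with $U_\Lambda/K$ torsion-free. Suppose that $K$ contains $C_m-\chi$ and all $\beta(u)-u$ with $\beta\in N$, $u\in U_\Lambda$. Then its image $\bar K\subset\mathbb C[S]$ contains the ideal of $Y$.*

*Proof.* Put $D=c+c^{-1}$ and work modulo $\bar K$. The braids $\sigma_1\cdots\sigma_{m-1}$ and $\sigma_1^{-1}\cdots\sigma_{m-1}^{-1}$ agree modulo $N$. By (10), and since $m$ is even, they produce the bases

$$
(e_2,\dots,e_m,\ c^{-1}e_1)\qquad\text{and}\qquad(-s_1e_2,\dots,-s_1e_m,\ e_1).
$$

The matrices of the form in these two bases must coincide. Comparing last columns gives, for $j\ge2$,

$$
S(e_j,c^{-1}e_1)=S(-s_1e_j,e_1)=S(e_1,e_j)=-S(e_j,ce_1).
$$

So $S(e_j,De_1)=0$ for $j\ge2$, which means that $De_1$ is a multiple of $e_1$. The moves (10) can bring any $e_j$ unchanged to the first place, and $N$ is normal. Hence $D$ is diagonal.

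Since $U_\Lambda/K$ is torsion-free, $\bar K$ is a Poisson ideal. By (9), $\{O_r,D\}=D\Xi_r-\Xi_rD$. The $(r+1,r)$ entry of this identity gives $D_{r,r}=D_{r+1,r+1}$, so $D$ is scalar. Finally, $\operatorname{tr}c^{-1}=\operatorname{tr}c$, and $\operatorname{tr}c=n\{t_0\}$ by (6) and (11). Thus $D=\{t_0\}\cdot1$. ∎

**Theorem 12.** *The algebra $\mathcal A_\Lambda$ is flat over $\Lambda$, and $\mathcal A_\Lambda/\mathfrak m\mathcal A_\Lambda=\mathbb C[X_{\theta_0}]$. This quotient embeds in $\mathcal F_\Lambda/\mathfrak m\mathcal F_\Lambda$.*

*Proof.* By Theorem 7 and Corollary 4, Lemma 11 applies to $\ker\rho$, which also contains $P-p$. We obtain maps

$$
\mathbb C[X_{\theta_0}]\twoheadrightarrow\mathcal A_\Lambda/\mathfrak m\mathcal A_\Lambda\to\mathcal F_\Lambda/\mathfrak m\mathcal F_\Lambda\subset\mathbb C(x,\delta).
$$

The source is a domain of dimension $2d$. To prove the composite injective, it suffices to show that $\mathbb C(x,\delta)$ is algebraic over its image.

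Let $F$ be the subfield of elements algebraic over the image. It is closed under the Poisson bracket, for which $\{\delta_{r,j},x_{r,j}\}=x_{r,j}\delta_{r,j}$. Suppose that rows $0,\dots,r$ lie in $F$; this is vacuous for $r=1$. Brackets with the $x_{r,j}$ separate the terms of (2), so each term lies in $F$. Consider

$$
f(T)=\prod_{y\in M_r}\big(T-\{y^2\}\big).
$$

The product $\Phi^+_{r,j}\Phi^-_{r,j}$ at $a=1$ shows that $f(\{x_{r,j}^2\})\in F$ for each $j$. If $d_{r+1}>d_r$, then $d_{r+1}=d_r+1$, $r$ is odd and $r<n$. In that case the square of the last term of (2) also gives $f(-2)\in F$. In either case the monic polynomial $f$ takes values in $F$ at $\deg f$ distinct points of $F$. So its coefficients lie in $F$, and hence so does row $r+1$. By induction all $x_{r,j}$ lie in $F$, and then all $\delta_{r,j}$ do. This proves injectivity.

Flatness over a discrete valuation ring is automatic. For $\Lambda=\Lambda_0$ put $h=a-1$ and $s=\theta-\theta_0$. The commutative ring $\mathcal B=\mathcal A_\Lambda/h\mathcal A_\Lambda$ is Noetherian. Its ideal $I$ of $s$-power torsion maps to zero in $\mathcal F_\Lambda/h\mathcal F_\Lambda$. By the injectivity just proved, $I\subset s\mathcal B$, whence $I=sI$. As $I$ is killed by a power of $s$, it vanishes.

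So $h,s$ is a regular sequence on the torsion-free module $\mathcal A_\Lambda$. Every nonmaximal prime of $\Lambda_0$ is principal. Therefore $\operatorname{Tor}_1(\Lambda_0/\mathfrak p,\mathcal A_\Lambda)=0$ for all primes $\mathfrak p$, and $\mathcal A_\Lambda$ is flat. ∎

**Proposition 13.** *The map $S_{ij}=2(u_i,u_j)$ identifies $X_1$ with the reduced quotient*

$$
\{u_1,\dots,u_m\in\mathbb C^n:\ u_i^2=1,\ u_1\cdots u_m=1\text{ in the Clifford algebra}\}/\!\!/O(n).
$$

*This is the moduli space of flat $\mathrm{Pin}(g+1)$ connections on the sphere with $2g+2$ punctures whose holonomy around each puncture lifts a reflection.*

*Proof.* By the first fundamental theorem for $O(n)$, the map is a closed embedding. By Wick's formula, $2^{-n}\operatorname{Pf}\Omega$ is the scalar part of $u_1\cdots u_m$.

The map $e_i\mapsto\sqrt2\,u_i$ intertwines $s_i$ with the reflection in $u_i$, and its kernel lies in $\ker G=\ker(1-c)$. If $u_1\cdots u_m=1$, this kernel contains the image of $1-c$. So $(1-c)^2=0$, and the point lies in $X_1$.

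Conversely, at a generic point of $X_1$ the space $\mathbb C^m/\ker G$ has dimension $n$, and $c$ acts trivially on it. The images of the $e_i/\sqrt2$ then have Clifford product $\pm1$, and the Pfaffian gives the sign $+$. The image is thus closed and dense. ∎

The equations also give a universal property: the relations of the closed surface leave no parameter besides $t$.

**Proposition 14.** *Let $\Lambda$ be a discrete valuation ring as above, and let $\mathcal E$ be a torsion-free, $\mathfrak m$-adically separated $\Lambda$-algebra. Suppose that a homomorphism $\varphi:U_\Lambda\to\mathcal E$ satisfies*

$$
\varphi\circ\beta=\varphi\quad(\beta\in N),\qquad \varphi(C_m)=\chi,\qquad \varphi(P)\equiv p\pmod{\mathfrak m\mathcal E}.
$$

*Then $\varphi$ factors through $\mathcal A_\Lambda$.*

*Proof.* Let $\varpi$ generate $\mathfrak m$, and apply Lemma 11 to $K=\ker\varphi\cap\ker\rho$. Let $u\in\ker\rho$. The reduction of $u$ vanishes on $X^+$ by Theorem 12, and that of $P+p$ vanishes on $X^-$. Since $Y$ is reduced,

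$$
(P+p)u=u_0+\varpi u_1\qquad\text{with }u_0\in K,
$$

and necessarily $u_1\in\ker\rho$. Now $\varphi(P+p)\equiv2p$, and $p$ is a unit. Applying $\varphi$ shows that the ideal $I=\mathcal E\varphi(\ker\rho)$ satisfies $I\subset\varpi I$. Hence $I=0$. ∎

## 5. Reduction to the skein algebra

Now take $\Lambda=\mathbb C[a]_{(a-1)}$ and $\theta=-v$, so that $t=q$ and $\theta_0=-1$. Then $\mathcal A_\Lambda\otimes\mathbb C(a)$ is the algebra generated by the operators (2) at $t=q$.

Let $\mathcal S(\Sigma)$ be the Kauffman bracket skein algebra over $\Lambda$, with variable $a$ and loop value $-\{v\}$. It is free, with a basis of multicurves. Modulo $a-1$ it is the coordinate ring of the $SL_2$ character variety. Under this identification a multicurve is a product of traces, up to a sign fixed by a spin structure, and the bracket is a nonzero multiple of Goldman's [Ba, BFK, PS]. For $\Sigma_g$ this ring is a domain with generically nondegenerate bracket. Its dimension is $6g-6$ for $g\ge2$, and $2$ for $g=1$.

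If two curves $x,y$ meet once, the skein relation gives $[x,y]_q=\tau_y(x)$. Here $\tau_y$ is the Dehn twist along $y$, in a direction independent of $x$ and $y$. Since $\tau_x\tau_y(x)=y$, relations (3) hold. We obtain

$$
\varphi:U_\Lambda\to\mathcal S(\Sigma_g),\qquad O_r\mapsto\gamma_r,
$$

which intertwines $\sigma_r$ with $\tau_{\gamma_r}$. The group $N$ maps to $\{1,\iota\}$, so $\varphi\circ\beta=\varphi$ for $\beta\in N$.

The element $O_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}(O_i)$ maps to a curve. This curve lies over an arc from the $i$-th to the $j$-th branch point, passing on one fixed side of the points between them.

**Lemma 15.** *The image of $\varphi$ is the invariant subalgebra $\mathcal S(\Sigma_g)^\iota$.*

*Proof.* Let $\Sigma'$ be the preimage of a disc containing the branch points. The map $\mathcal S(\Sigma')\to\mathcal S(\Sigma_g)$ is surjective on invariants, so it suffices to treat $\Sigma'$.

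Join each branch point to the boundary of the disc by a ray on the side opposite to the arcs above. The rays lift to $m$ arcs that cut $\Sigma'$ into two discs, exchanged by $\iota$. Let $\mathcal S_\ell$ be spanned by the multicurves meeting these arcs in at most $2\ell$ points. This is an algebra filtration by free modules of finite rank, and $\varphi(O_{ij})\in\mathcal S_1$.

Modulo $a-1$ we have $\mathcal S(\Sigma')=\mathbb C[SL_2^m]^{SL_2\times SL_2}$, where the coordinates $g_i$ are the holonomies across the arcs. The involution preserves every spin structure, so it acts by $g_i\mapsto g_i^{-1}$. On the quadratic space $(\mathrm{Mat}_2,\det)$ this map is the adjugate, which together with $SL_2\times SL_2$ generates $O(4)$.

An element of $\mathcal S_\ell^\iota$ therefore reduces to an $O(4)$-invariant polynomial of degree at most $2\ell$. By the first fundamental theorem, it is a polynomial of degree at most $\ell$ in the functions $\operatorname{tr}(g_ig_j^{-1})=\pm\varphi(O_{ij})$. By Nakayama's lemma, monomials of degree at most $\ell$ in the $\varphi(O_{ij})$ span $\mathcal S_\ell^\iota$. ∎

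**Theorem 16.** *At $t^{1/2}=-q^{1/2}$, the assignment $\hat O_r\mapsto\gamma_r$ defines an $\mathcal H_g$-equivariant surjection $\mathcal A_\Lambda\to\mathcal S(\Sigma_g)^\iota$. It is an isomorphism if and only if $g\le3$.*

*Proof.* We verify the hypotheses of Proposition 14.

*Step 1: $\varphi(C_m)$ and $\varphi(P)$ are scalars.* By Lemma 15 they commute with $\mathcal S(\Sigma_g)^\iota$. The reduction of any element with this property Poisson commutes with a subring of full dimension, so it is constant. Subtract the constant, divide by $a-1$, and repeat. The coefficient of each nonempty multicurve is then divisible by all powers of $a-1$, so it vanishes.

*Step 2: their residues.* Embed $\Sigma_g$ in $S^3$ as a Heegaard surface, so that the $\gamma_r$ bound discs on alternate sides. At $a=1$ the Kauffman bracket is a character of the skein algebra. It takes the value $\pm2$ on every curve and $-2$ on each $\gamma_r$.

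At $a=1$ the product $\varphi(O_i)\varphi(O_{i+1,j})$ is the sum of $\varphi(O_{ij})$ and one other curve. By induction, the character is therefore the point $S_{ij}=2(-1)^{j-i}$. There $(S^{-1})_{ij}=2$ for $i<j$, so $\operatorname{tr}c=m$, and $\operatorname{Pf}\Omega=(-2)^n$. By (11),

$$
\varphi(P)\equiv p,\qquad \varphi(C_m)=[n]\zeta_g+[m-1]+1\quad\text{with }\zeta_g\in\Lambda,\ \zeta_g\equiv2.
$$

*Step 3: the value of $\zeta_g$.* In a discrete valuation ring extending $\Lambda$, choose $\theta'\equiv-1$ such that $z'=\theta'a^{1-n}$ satisfies $\{z'^2\}=\zeta_g$. Proposition 14 applies with the parameter $\theta'$. So the last identity of (6) gives

$$
\varphi(C_{m-2})=[n-2]\zeta_g+\gamma_{m-1}^2+[m-3]-1.\tag{12}
$$

Let $g\ge2$. Apply (12) to the empty link in the handlebody where $\gamma_1,\gamma_3,\dots,\gamma_{m-1}$ bound discs; the skein module of a handlebody is free. The curve $\gamma_{m-1}$ acts on the empty link by $-\{v\}$. Cutting along its disc leaves a handlebody of genus $g-1$, whose boundary carries the chain $\gamma_1,\dots,\gamma_{m-3}$. Hence $C_{m-2}$ acts on the empty link by its genus $g-1$ value $[n-1]\zeta_{g-1}+[m-3]+1$. We get

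$$
[n-1]\zeta_{g-1}=[n-2]\zeta_g+\{v^2\}.\tag{13}
$$

For $g=1$, use the skein module $\Lambda[x+x^{-1}]$ of the solid torus. The longitude $\gamma_1=\gamma_3$ acts by $x+x^{-1}$. The meridian $\gamma_2$ acts on $\langle x^j\rangle/\langle x\rangle$ by $-\{v^j\}$. These are the operators (1) at $\theta=-v$, so $\zeta_1=\{v\}$.

Now $[n-1]\{v^{n-4}\}-[n-2]\{v^{n-3}\}=[3]-1=\{v^2\}$. So (13) gives $\zeta_g=\{v^{n-3}\}$ for all $g$. This is $\{z^2\}$ at $\theta=-v$, that is, $\varphi(C_m)=\chi$.

*Step 4.* By Proposition 14 and Lemma 15 we have the required surjection. Modulo $a-1$ it is a surjection of domains, from $\mathbb C[X_{-1}]$ onto the $\iota$-invariant functions on the character variety.

For $g=1,2,3$ both sides have dimension $2,6,12$, so the reduced map is bijective. The kernel of the original map is then divisible by all powers of $a-1$. It lies in $\mathcal F_\Lambda$, so it is zero. For $g\ge4$ we have $g(g+1)>6g-6$, and the map cannot be an isomorphism. ∎

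For $g\le3$, the flat algebra $\mathcal A_{\Lambda_0}/(\theta+v)$ thus agrees with $\mathcal S(\Sigma_g)^\iota$ modulo every power of $a-1$. So the completion of $\mathcal A_{\Lambda_0}$ is a flat deformation, in the direction of $t$, of the completed invariant skein algebra. By Lemma 10, this deformation smooths the singularities of the classical limit.

**Corollary 17.** *If $\beta\in\mathcal H_g$ acts on $\mathcal A_g$ by an inner automorphism, then $\beta\in\{1,\iota\}$.*

*Proof.* Suppose $\beta(f)u=uf$ for all $f$, with $u\ne0$. Multiply $u$ by a power of $a-1$ so that its coefficients are regular along $a=1$ and not all zero there. Difference operators at $a=1$ form a commutative domain, so $\beta(f)\equiv f$ modulo $a-1$ for all $f\in\mathcal A_{\Lambda_0}$.

By Theorem 12, $\beta$ acts trivially on $\mathbb C[X_{-1}]$. By Theorem 16 it then fixes the isotopy class of every $\gamma_r$. Only $1$ and $\iota$ do so, by the Alexander method. ∎

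## 6. Conclusion

The spherical DAHA of type $A_1$ and the genus two DAHA are the first two members of one series. Its $g$-th member deforms a moduli space of $\mathrm{Pin}(g+1)$ connections, and is universal, in the sense of Proposition 14, for the relations of the closed hyperelliptic surface. The group $SL_2$ enters through $\mathrm{Spin}(4)=SL_2\times SL_2$. The skein algebra accounts for the whole specialization $t=q$ exactly when $g+1\le4$, which makes genus three the last case of the exact correspondence known in genus one and two.

Several questions remain open. Our flatness theorem is local near $q=1$, and one would like a basis valid for all $q$ and $t$, as [Ar] provides in genus two. The joint eigenfunctions of the operators of Corollary 8 are natural candidates for genus $g$ Macdonald functions. One can also ask for a non-symmetric version of $\mathcal A_g$. In genus three it should deform the crossed product of the whole skein algebra with $\iota$, as DAHA deforms the crossed product of the quantum torus with $\mathbb Z_2$.

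## Appendix A. Proof of Proposition 2

We first rewrite formulas (8)–(12) of [IK] in terms of the values of the entries. Let $y$ run over all values in rows $r\pm1$, frozen or not. The diagonal entry of $O_r$ is

$$
\epsilon\,\frac{\prod_y\{y\}}{\prod_x\{ax\}\{x/a\}},
$$

where $x$ runs over row $r$. The only other entries join a pattern $\xi$ to the pattern $\xi'$ in which one value $x$ of row $r$ is replaced by $vx$. They equal $\sqrt{-\Pi}$ in position $(\xi',\xi)$ and $-\sqrt{-\Pi}$ in position $(\xi,\xi')$, where

$$
\Pi=\frac{\prod_y\langle axy\rangle\langle ax/y\rangle}{w(x)\,w(vx)\,\{ax\}^{2\epsilon}}<0.
$$

Here $w$ is formed with all the other values in row $r$.

A frozen value $x'$ in row $r$ contributes to $w(x)w(vx)$ the factors $\langle axy\rangle\langle ax/y\rangle$ for $y=ax'$ and $y=x'/a$. For $r>n$, the strings (5) in rows $r-1$ and $r+1$ together form the same multiset as the two translates by $a^{\pm1}$ of the string in row $r$. So all frozen factors cancel, both in $\Pi$ and in the diagonal entry. For $r=n$ only the value $y=z^{-1}$ remains, and both expressions are invariant under $y\mapsto y^{-1}$. For $r<n$ nothing is frozen.

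Consequently the diagonal entry is the last term of (2), and

$$
\Pi=\Phi^+_{r,j}(\xi)\,\Phi^-_{r,j}(\xi'),
$$

with $w$ now as in Definition 1.

It remains to rescale the basis at interior patterns. Up to a power of $\mathrm i$, each factor of $\Phi^\pm_{r,j}$ is $\{v^\ell\}$ or $\langle v^\ell\rangle$, with $\ell$ an affine function of the pattern. In the second case, interlacing shows that $\ell$ has constant sign in the interior. So each $\Phi^\pm_{r,j}$ has constant argument there. We make three rescalings.

First, consider each monomial $u=xy$ or $u=y/x$, with $x$ in row $r$ and $y\in L_r$. The step $u\to vu$ and its reverse both carry the factor $|\langle au\rangle|^{1/2}$. Rescaling by a positive function of $u$ makes the first step carry $|\langle au\rangle|$ and the reverse step carry $1$. This produces the absolute values of the numerators of $\Phi^\pm$.

Second, rescale by the square root of

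$$
\Big|\prod_r\prod_j\langle x_{r,j}^{1+\epsilon}\rangle\prod_{i<j}\langle x_{r,i}x_{r,j}\rangle\langle x_{r,i}/x_{r,j}\rangle\Big|.
$$

This replaces $|w(x)w(vx)|^{-1/2}$ by $|w(x)|^{-1}$ in position $(\xi,\xi')$, and by $|w(vx)|^{-1}$ in position $(\xi',\xi)$. The two entries are now $-|\Phi^+_{r,j}(\xi)|$ and $|\Phi^-_{r,j}(\xi')|$.

Third, rescale by a character of the lattice, so that the first entry becomes $\Phi^+_{r,j}(\xi)$. The product of the two entries is still $\Pi$, so the second becomes $\Phi^-_{r,j}(\xi')$. ∎

## Appendix B. Proof of Lemma 10

*Step 1: a linear model.* Let $\mathcal N_\lambda$ be the scheme of $Z\in\mathfrak{sp}_m$ with $Z^2=\lambda$. We show that it is integral of dimension $n(n+1)$.

Let $\lambda=0$. The image of a square-zero $Z$ lies in a Lagrangian subspace on which $Z$ vanishes. So the underlying set is $Sp_m\cdot\mathfrak n$, where $\mathfrak n\cong S^2\mathbb C^n$ is the nilradical of the Siegel parabolic. It is irreducible of dimension $n(n+1)$, and its generic point has rank $n$.

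The degree $k$ part of $\mathbb C[\mathcal N_0]$ is the quotient of

$$
S^k(S^2\mathbb C^m)=\bigoplus_{|\mu|=k}\mathbb S_{2\mu}\mathbb C^m
$$

by all insertions of the symplectic form. By Weyl's theorem on traceless tensors [FH, §17.3], this is the sum of the irreducible $Sp_m$-modules with highest weights $2\mu$, for $\mu$ with at most $n$ parts. Each occurs once. Their highest weight vectors are products of principal minors, which do not vanish on $\mathfrak n$. So $\mathcal N_0$ is reduced.

For $\lambda\ne0$, the points of $\mathcal N_\lambda$ form the single orbit $Sp_m/GL_n$, of dimension $n(n+1)$. The associated graded ring of $\mathbb C[\mathcal N_\lambda]$ is a quotient of the domain $\mathbb C[\mathcal N_0]$ of the same dimension, so the two are equal. Hence $\mathcal N_\lambda$ is integral and smooth.

*Step 2: passage to $Y$.* Put $\lambda=\langle\theta_0\rangle^2/\{\theta_0\}^2$. Let $\mathcal Z$ be the scheme of bilinear forms $B$ such that $B-B^T$ is invertible and

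$$
\big((B-B^T)^{-1}(B+B^T)\big)^2=\lambda.
$$

Then $\mathcal Z=GL_m\times_{Sp_m}\mathcal N_\lambda$ is integral. We have $\Omega^{-1}G=(1+c)^{-1}(1-c)$ and $(1+c)(1+c^{-1})=2+c+c^{-1}$. Since $t_0\ne-1$, it follows that $Y$ is the scheme of unipotent upper triangular matrices in $\mathcal Z$.

The product $GL_m\times Y$ parametrizes forms in $\mathcal Z$ together with a semiorthonormal basis. By Gram–Schmidt, such a basis is determined up to signs by its flag, and the flags that occur are those on whose members the form is nondegenerate. Thus $GL_m\times Y$ is a $\{\pm1\}^m$-torsor over an open subset of the product of $\mathcal Z$ with the flag variety.

This open subset is nonempty. Indeed, for any perfect matching of the indices, put $S_{ij}=\{\theta_0\}$ on matched pairs and $S_{ij}=0$ on the other pairs $i<j$. The result is a point of $Y$.

It follows that $Y$ is reduced, of pure dimension

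$$
n(2n-1)+n(n+1)+n(2n-1)-4n^2=n(n-1),
$$

and that sign changes permute its irreducible components transitively. The statements on smoothness and on the rank of $G$ follow from Step 1.

*Step 3: components.* Fix $r$. Some matching does not pair $r$ with $r+1$, so the sign-invariant function $o^2-4$, with $o=S_{r,r+1}$, is not identically zero on $Y$. By transitivity it is generically nonzero on every component.

The changes of basis $\exp(s\Xi_r)$, $s\in\mathbb C$, preserve semiorthonormality. They define a flow on $Y$, which preserves each component. On the span of $e_r,e_{r+1}$ we have $\Xi_r^2=o^2-4$. So at time $s=\pi\mathrm i/\sqrt{o^2-4}$ the flow changes the signs of exactly $e_r$ and $e_{r+1}$. Hence all even sign changes preserve each component, and there are at most two components.

On $Y$ the eigenvalues of $c$ are $t_0^{\pm1}$, and $\operatorname{tr}c=\operatorname{tr}c^{-1}$. Therefore

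$$
(\operatorname{Pf}\Omega)^2=\det(1+c)=\{\theta_0\}^{2n}\ne0.
$$

An odd sign change reverses the Pfaffian. So there are exactly two components, they are disjoint, and the sign of the Pfaffian distinguishes them. ∎
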